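\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}

\begin{document}

\title[Homogenization of high order operators: a direct proof]
{Homogenization of high order periodic elliptic operators:
a direct proof of the resolvent estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_\eps=b(D)^*g(x/\eps)b(D)$ be a selfadjoint strongly elliptic operator
of order $2p$ in $L_2(\R^d;\C^n)$, where $g$ is bounded, measurable, and
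periodic. Kukushkin and Suslina approximated the resolvent
$(A_\eps-\zeta I)^{-1}$, $\zeta\in\C\setminus[0,\infty)$, in the
$(L_2\to L_2)$- and $(L_2\to H^p)$-norms, with errors controlled in terms of
both $\eps$ and $\zeta$. We give a short proof of these estimates and of the
accompanying estimate for the flux. It rests on the Plancherel theorem, the
mean value inequality for the polynomial $b(\xi)$, and one energy inequality.
Perturbation theory, direct integrals, flux potentials, and Steklov averaging
are not needed. The constants do not depend on the sizes of the matrices.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Operator error estimates in homogenization}

Our subject is the behavior of periodic elliptic operators as the period tends
to zero. The classical theory can be found in the monographs
\cite{BeLP,BaPa,ZhKO}. We are interested in \emph{operator error estimates},
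that is, in approximations of the resolvent in operator norms, for operators
$$
A_\eps=b(D)^*g^\eps(x)\,b(D),\qquad g^\eps(x)=g(x/\eps),\quad \eps>0,
$$
acting in $L_2(\R^d;\C^n)$. The periodic $(m\times m)$-matrix $g$ is bounded
and uniformly positive definite, and $b(D)$ is a homogeneous
$(m\times n)$-matrix operator of order $p$ whose symbol has rank $n$.

For $p=1$, estimates of order $\eps$ were found by M.~Sh.~Birman and
T.~A.~Suslina \cite{BSu1,BSu2}, who combined the Floquet--Bloch decomposition
with analytic perturbation theory. N.~A.~Veniaminov \cite{V} extended this
spectral method to high order operators and obtained the $L_2$-estimate.
A.~A.~Kukushkin and T.~A.~Suslina \cite{KuSu} treated general $b(D)$, the
energy norm, and an arbitrary spectral parameter. Further terms of the
approximation are given in \cite{SlSu}.

A second approach, the shift method, is due to V.~V.~Zhikov and
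S.~E.~Pas\-tu\-kho\-va \cite{Zh,ZhPas1,ZhPas2}. Pastukhova applied it to high
order scalar operators \cite{Pas1} and systems \cite{Pas2}, not necessarily
selfadjoint, at a fixed real spectral point. W.~Niu, Z.~Shen, and Y.~Xu
\cite{NShX} used related tools in bounded domains. For second order problems,
there are also arguments that keep the Floquet--Bloch decomposition and replace
perturbation theory by resolvent identities or variational estimates on the
fibers; see N.~N.~Senik \cite{Se} and also \cite{CW,CKS}.

\subsection{Main results}

We give a new proof of the main results of \cite{KuSu}, namely Theorems~8.1
and~8.2 there (all references to \cite{KuSu} follow the arXiv numbering). Let
$\zeta=|\zeta|e^{i\varphi}$, $0<\varphi<2\pi$, $\zeta\ne0$, and put
\begin{equation}\label{cphi}
c(\varphi)=\operatorname{dist}\bigl(e^{i\varphi},[0,\infty)\bigr)^{-1}.
\end{equation}
Thus, $c(\varphi)=|\sin\varphi|^{-1}$ if $\cos\varphi>0$, and $c(\varphi)=1$
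otherwise. Theorems~\ref{thL2} and~\ref{thHp} state that, for all $\eps>0$,
\begin{align*}
&\|(A_\eps-\zeta I)^{-1}-(A^0-\zeta I)^{-1}\|_{L_2\to L_2}
 \le Cc(\varphi)^2\eps|\zeta|^{1/2p-1},\\
&\|(A_\eps-\zeta I)^{-1}-(A^0-\zeta I)^{-1}-\eps^pK(\zeta;\eps)\|_{L_2\to H^p}\\
&\hspace{12em}\le Cc(\varphi)^2\eps|\zeta|^{1/2p}
 \bigl(|\zeta|^{-1}+|\zeta|^{-1/2}\bigr),
\end{align*}
and they give an approximation of the flux $g^\eps b(D)(A_\eps-\zeta I)^{-1}$.
The effective operator $A^0$ and the corrector $K(\zeta;\eps)$ are exactly
those of \cite{KuSu}. Theorem~\ref{thnoPi} recovers \cite[Theorem~8.6]{KuSu},
in which the corrector has no smoothing operator. The proof covers all $p\ge1$,
and none of our constants depends on $m$ or $n$; in \cite{KuSu}, those in the
energy and flux estimates depend on $m$. No result of homogenization theory is
used.

\subsection{The method}

By scaling, we may take $\eps=1$. The corrector is then a product $\Lambda U$,
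where $\Lambda$ is the periodic solution of the cell problem and the spectrum
of $U$ lies in the Brillouin zone $\wt\Omega$. Write a frequency as $s+k$, with
$s$ in the dual lattice and $k\in\wt\Omega$. The Fourier transform of the
product of $U$ and a periodic function $F$ is simply $F_s\wh U(k)$, where the
$F_s$ are the Fourier coefficients of $F$. On such products, $b(D)$ acts as
$b(s+k)$, whereas the cell problem involves $b(s)$. Consequently, both
nontrivial terms of the discrepancy carry the factor $b(s+k)-b(s)$, and the
inequality
\begin{equation}\label{idea}
|b(s+k)-b(s)|\le C|k|\,|s|^p,\qquad s\ne0,
\end{equation}
yields the gain of one derivative, which is the gain of one power of $\eps$.
One energy inequality, written directly for the given complex $\zeta$, then
gives all three estimates together.

Let us compare this with the known proofs. The spectral proof \cite{V,KuSu}
needs a theory of polynomial operator pencils, expansions of eigenvectors,
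iterated resolvent identities integrated over a contour, and a passage from
$\zeta=-1$ to other points. The shortest route known to us is that of
\cite{Pas1} and \cite[\S\S2--4]{Pas2}. There one constructs skew-symmetric
potentials for the flux and estimates them in $H^p$, expands the products with
$\Lambda$ and with the potentials by the Leibniz rule, and bounds the resulting
terms by lemmas on shifts or Steklov averages. Here \eqref{idea} and the
Plancherel theorem replace all three steps. Nor do we need the extra work that
route would require to reach the statements of \cite{KuSu}, namely a change of
the smoothing operator and a change of the spectral point.

Several ingredients are borrowed. Estimating the discrepancy of a smoothed
first order approximation is the scheme of \cite{Zh,ZhPas1,Pas1}. The cut-off
to $\wt\Omega$, and its use in multiplying by unbounded periodic functions, go
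back to Birman and Suslina; see \cite{BSu2}. The splitting $s+k$ is the Fourier
side of the Gelfand transformation; cf.\ the two-scale Fourier transform of
\cite{W}. The orthogonality \eqref{orth} below is the relation from which the
potentials of \cite{Pas1} are built. We use it directly, as one does in the
Fourier proof of the div-curl lemma \cite{Mu}. For $p=1$, the argument is close
in spirit to the fiberwise one in \cite{Se}. Our contribution is the reduction
of the whole problem of order $2p$ to \eqref{idea}, carried out in
Proposition~\ref{key}.

\subsection{Plan of the paper}

The operator and the effective operator are defined in \S\ref{s1}. The estimates
that follow from \eqref{idea} are proved in \S\ref{s2}, and the energy argument
is given in \S\ref{s3}. In \S\ref{s4}, we rescale to get the main theorems, and
then discuss special cases and the removal of the smoothing operator.

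\subsection{Notation}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner
product and norm; for a matrix, $|\cdot|$ is the operator norm. Next,
$(\cdot,\cdot)$ and $\|\cdot\|$ are the inner product and norm in $L_2(\R^d)$,
for vector-valued functions of any size. Inner products are linear in the first
argument. Let $D=-i\nabla$, and let $\wh u$ be the unitary Fourier transform
of~$u$. The operator $|D|$ has the symbol $|\xi|$, and
$\|u\|_{H^j}=\|(1+|D|^2)^{j/2}u\|$. The letter $C$ stands for constants that
depend only on $d$, $p$, $\|g\|_{L_\infty}$, $\|g^{-1}\|_{L_\infty}$, and the
numbers $\alpha_0$, $\alpha_1$, $r_0$, $r_1$ introduced in \S\ref{s1}.

\section{The operator $A$. The effective operator}\label{s1}

\subsection{Lattices}

Let $\Gamma\subset\R^d$ be a lattice with cell $\Omega$. Its dual
$\wt\Gamma$ consists of all $s\in\R^d$ for which $e^{i\langle s,x\rangle}$ is
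$\Gamma$-periodic. The Brillouin zone is
$$
\wt\Omega=\{k\in\R^d:\ |k|<|k-s|\ \text{ for all }\ 0\ne s\in\wt\Gamma\}.
$$
The sets $s+\wt\Omega$, $s\in\wt\Gamma$, are disjoint and cover $\R^d$ up to a
null set. Put $2r_0=\min_{0\ne s\in\wt\Gamma}|s|$ and
$r_1=\sup_{k\in\wt\Omega}|k|$. Then
\begin{equation}\label{zone}
|\xi|\le r_1\ \text{ for }\xi\in\wt\Omega,\qquad
|\xi|\ge r_0\ \text{ for }\xi\notin\wt\Omega.
\end{equation}
In what follows, $s$ ranges over $\wt\Gamma$ and $k$ over $\wt\Omega$. Since
$|k|\le|s+k|$ and $|k|\le r_1$, we have
\begin{equation}\label{sk}
|s|\le2|s+k|,\qquad 1+|s|+|k|\le C|s|,\qquad s\ne0.
\end{equation}

For a periodic function $F$, let $\M F=|\Omega|^{-1}\int_\Omega F\,dx$ be its
mean value, and let $F_s=\M(e^{-i\langle s,x\rangle}F)$ be its Fourier
coefficients. We denote by $\wt H^p(\Omega;\C^n)$ the space of periodic
functions of class $H^p_{\rm loc}(\R^d;\C^n)$.

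\subsection{Operators of order $2p$}

Let $g(x)$ be a measurable $\Gamma$-periodic Hermitian $(m\times m)$-matrix such
that $g(x)>0$ and $g,g^{-1}\in L_\infty$. Let $p\ge1$ and
$b(D)=\sum_{|\alpha|=p}b_\alpha D^\alpha$, with constant $(m\times n)$-matrices
$b_\alpha$. We assume that $\operatorname{rank}b(\xi)=n$ for $\xi\ne0$. By
homogeneity, this means that, for some $\alpha_0,\alpha_1>0$,
\begin{equation}\label{ell}
\alpha_0|\xi|^{2p}\mathbf 1_n\le b(\xi)^*b(\xi)\le\alpha_1|\xi|^{2p}\mathbf 1_n,
\qquad\xi\in\R^d.
\end{equation}
Note that $|b_\alpha|\le C$. Indeed, for unit vectors $y,y'$, the scalar
homogeneous polynomial $\langle b(\xi)y,y'\rangle$ is bounded by
$\alpha_1^{1/2}$ on the unit sphere, and all norms on the space of such
polynomials are equivalent.

Consider the form $a[u,\eta]=(g\,b(D)u,b(D)\eta)$ on $H^p(\R^d;\C^n)$. By
\eqref{ell},
\begin{equation}\label{coerc}
c_*\||D|^pu\|^2\le a[u,u]\le C\||D|^pu\|^2,\qquad
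c_*=\alpha_0\|g^{-1}\|_{L_\infty}^{-1}.
\end{equation}
So the form is closed and nonnegative. It defines the selfadjoint operator
$A=b(D)^*g\,b(D)$ in $L_2(\R^d;\C^n)$.

\subsection{The cell problem and the effective matrix}

By \eqref{ell} and the Parseval identity, $\M\langle g\,b(D)v,b(D)\eta\rangle$
is an equivalent inner product on the functions in $\wt H^p(\Omega;\C^n)$ with
zero mean. By the Riesz theorem, there is a unique $(n\times m)$-matrix
$\Lambda(x)$ with columns in $\wt H^p(\Omega;\C^n)$ such that $\M\Lambda=0$ and
\begin{equation}\label{cell}
\M\langle g\,(b(D)\Lambda+\mathbf 1_m)y,\ b(D)\eta\rangle=0,\qquad
y\in\C^m,\quad\eta\in\wt H^p(\Omega;\C^n).
\end{equation}
We put
$$
\wt g=g\,(b(D)\Lambda+\mathbf 1_m),\qquad g^0=\M\wt g,\qquad
A^0=b(D)^*g^0b(D),
$$
and call $g^0$ the \emph{effective matrix} and $A^0$ the \emph{effective
operator}. We need only the following standard properties of these objects.

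\begin{lemma}\label{lcell}
The matrix $g^0$ is Hermitian, and
\begin{gather}
\|g^{-1}\|_{L_\infty}^{-1}\mathbf 1_m\le g^0\le\|g\|_{L_\infty}\mathbf 1_m,
\label{g0}\\
\sum_s|s|^{2p}|\Lambda_sy|^2+\sum_s|\wt g_sy|^2\le C|y|^2,\qquad y\in\C^m,
\label{sums}\\
b(s)^*\wt g_s=0,\qquad s\in\wt\Gamma.\label{orth}
\end{gather}
\end{lemma}

\begin{proof}
Let $z=b(D)\Lambda y$ and $q=y+z$, so that $gq=\wt gy$. By \eqref{cell} with
$\eta=\Lambda y$, we have $\M\langle gq,z\rangle=0$. Hence,
\begin{equation}\label{pyth}
\langle g^0y,y\rangle=\M\langle gq,q\rangle
=\M\langle gy,y\rangle-\M\langle gz,z\rangle.
\end{equation}
This number is real, so $g^0$ is Hermitian. Since $\M z=0$, we have
$\M|q|^2=|y|^2+\M|z|^2$, and \eqref{pyth} gives
$$
\|g^{-1}\|_{L_\infty}^{-1}\bigl(|y|^2+\M|z|^2\bigr)\le\langle g^0y,y\rangle
\le\|g\|_{L_\infty}|y|^2.
$$
This proves \eqref{g0} and shows that $\M|z|^2+\M|gq|^2\le C|y|^2$. The last
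bound implies \eqref{sums}, by the Parseval identity and \eqref{ell}. To get
\eqref{orth}, take $\eta=e^{i\langle s,x\rangle}y'$, $y'\in\C^n$, in
\eqref{cell}.
\end{proof}

\section{Products with periodic functions}\label{s2}

\subsection{Two elementary facts}

Let $\Pi$ be the Fourier multiplier whose symbol is the indicator function of
$\wt\Omega$.

\begin{lemma}\label{lprod}
Let $F$ be a periodic matrix with $m$ columns and entries in $L_2(\Omega)$. Let
$U\in L_2(\R^d;\C^m)$ and $\Pi U=U$. Then $FU\in L_2(\R^d)$, and
\begin{equation}\label{prod}
\wh{FU}(s+k)=F_s\wh U(k)\qquad\text{for all $s\in\wt\Gamma$ and a.e.
$k\in\wt\Omega$}.
\end{equation}
\end{lemma}

\begin{proof}
The function $e^{i\langle s,x\rangle}F_sU$ has the Fourier transform
$F_s\wh U(\xi-s)$, which vanishes outside $s+\wt\Omega$. So these functions are
mutually orthogonal. Since $\sum_s|F_s|^2<\infty$, their sum converges in
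$L_2(\R^d)$, and its Fourier transform is given by the right-hand side of
\eqref{prod}. The function $U$ is bounded because $\wh U\in L_1$. Therefore,
the same series converges to $FU$ in $L_{2,\rm loc}$.
\end{proof}

\begin{lemma}\label{lsymb}
For $0\ne s\in\wt\Gamma$ and $k\in\wt\Omega$,
\begin{equation}\label{symb}
|b(s+k)-b(s)|\le C|k|\min\{|s|^p,\,|s+k|^p\}.
\end{equation}
\end{lemma}

\begin{proof}
The first derivatives of $b(\xi)$ are bounded by $C|\xi|^{p-1}$. So the
left-hand side is at most $C|k|(|s|+|k|)^{p-1}$, and it remains to use
\eqref{sk}.
\end{proof}

\subsection{The key estimates}

\begin{proposition}\label{key}
Let $U\in L_2(\R^d;\C^m)$ and $\Pi U=U$. Then $\Lambda U\in H^p(\R^d;\C^n)$,
and
\begin{align}
\|\Lambda U\|_{H^p}&\le C\|U\|,\label{k0}\\
\|b(D)(\Lambda U)-(b(D)\Lambda)U\|&\le C\||D|U\|,\label{k1}\\
\bigl|\bigl((\wt g-g^0)U,\,b(D)\eta\bigr)\bigr|&\le C\||D|U\|\,\||D|^p\eta\|,
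\qquad\eta\in H^p(\R^d;\C^n).\label{k2}
\end{align}
\end{proposition}

\begin{proof}
We apply the Plancherel theorem and \eqref{prod}. The periodic functions
$\Lambda$, $b(D)\Lambda$, and $\wt g-g^0$ have zero mean, so only $s\ne0$
occurs. By \eqref{sk} and \eqref{sums},
$$
\|\Lambda U\|_{H^p}^2=\int_{\wt\Omega}\sum_{s\ne0}(1+|s+k|^2)^p
|\Lambda_s\wh U(k)|^2\,dk\le C\|U\|^2.
$$
By \eqref{symb} and \eqref{sums}, the square of the left-hand side of
\eqref{k1} is
$$
\int_{\wt\Omega}\sum_{s\ne0}\bigl|\bigl(b(s+k)-b(s)\bigr)\Lambda_s\wh U(k)\bigr|^2dk
\le C\int_{\wt\Omega}|k|^2|\wh U(k)|^2\,dk.
$$
Finally, \eqref{orth} allows us to subtract $b(s)$ from $b(s+k)$ in the inner
product in \eqref{k2}:
$$
\bigl((\wt g-g^0)U,\,b(D)\eta\bigr)=\int_{\wt\Omega}\sum_{s\ne0}
\bigl\langle\wt g_s\wh U(k),\ \bigl(b(s+k)-b(s)\bigr)\wh\eta(s+k)\bigr\rangle\,dk.
$$
By \eqref{symb}, the modulus of each term is at most
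$C|k||\wt g_s\wh U(k)|\cdot|s+k|^p|\wh\eta(s+k)|$. The Cauchy inequality and
\eqref{sums} give \eqref{k2}.
\end{proof}

\section{Approximation of the resolvent of the operator $A$}\label{s3}

\subsection{Statement}

Let $\zeta=|\zeta|e^{i\varphi}\in\C\setminus[0,\infty)$ and
$\mu=|\zeta|^{1/2p}$. For $f\in L_2(\R^d;\C^n)$, we put
\begin{equation}\label{defs}
\begin{gathered}
u=(A-\zeta I)^{-1}f,\qquad u_0=(A^0-\zeta I)^{-1}f,\\
U=\Pi\,b(D)u_0,\qquad V=(I-\Pi)\,b(D)u_0,\qquad w=u-u_0-\Lambda U.
\end{gathered}
\end{equation}
By Proposition~\ref{key}, $w\in H^p(\R^d;\C^n)$.

\begin{theorem}\label{thA}
With $c(\varphi)$ defined by \eqref{cphi}, we have
\begin{multline}\label{main}
\||D|^pw\|+\mu^p\|w\|+\mu^p\|u-u_0\|+\|g\,b(D)u-\wt gU\|+\|V\|\\
\le Cc(\varphi)^2\mu^{1-p}\|f\|.
\end{multline}
\end{theorem}

\subsection{Proof of Theorem \ref{thA}}

Let $t,\tau\ge0$. The number $|t-\zeta\tau|=|te^{-i\varphi}-|\zeta|\tau|$ is at
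least $|\zeta|\tau/c(\varphi)$ and at least $t/c(\varphi)$, by \eqref{cphi}.
Thus,
\begin{equation}\label{sector}
t+|\zeta|\tau\le2c(\varphi)|t-\zeta\tau|.
\end{equation}

\emph{Step 1: the effective problem.} By \eqref{ell} and \eqref{g0}, the
eigenvalues of the Hermitian matrix $b(\xi)^*g^0b(\xi)$ are at least
$c_*|\xi|^{2p}$. So \eqref{sector} gives
$|\wh u_0(\xi)|\le2c(\varphi)(c_*|\xi|^{2p}+\mu^{2p})^{-1}|\wh f(\xi)|$, whence
\begin{equation}\label{u0}
\||D|^ju_0\|\le Cc(\varphi)\mu^{j-2p}\|f\|,\qquad0\le j\le2p.
\end{equation}
By \eqref{zone} and \eqref{ell}, we have
$\||D|U\|+\|V\|\le C\||D|^{p+1}u_0\|$ and $\|U\|\le C\||D|u_0\|$. Put
$$
R=b(D)(\Lambda U)-(b(D)\Lambda)U,\qquad\delta=c(\varphi)\mu^{1-p}\|f\|.
$$
Using \eqref{u0} with $j=p+1$ and $j=1$, and then \eqref{k0} and \eqref{k1}, we
obtain
\begin{equation}\label{small}
\||D|U\|+\|V\|+\|R\|+\mu^p\|\Lambda U\|\le C\delta.
\end{equation}

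\emph{Step 2: the energy inequality.} Since $b(D)u_0=U+V$, the definitions of
$w$, $R$, and $\wt g$ give
\begin{equation}\label{flux}
g\,b(D)u-\wt gU=g\,\bigl(b(D)w+V+R\bigr).
\end{equation}
We test the equations for $u$ and $u_0$ with $w$:
$$
(g\,b(D)u,b(D)w)-\zeta(u,w)=(f,w)=(g^0(U+V),b(D)w)-\zeta(u_0,w).
$$
Substituting \eqref{flux} and $u-u_0=w+\Lambda U$, we find that
\begin{align*}
a[w,w]-\zeta\|w\|^2={}&-\bigl((\wt g-g^0)U,\,b(D)w\bigr)\\
&-\bigl((g-g^0)V+gR,\,b(D)w\bigr)+\zeta(\Lambda U,w).
\end{align*}
Let $N=\||D|^pw\|+\mu^p\|w\|$. By \eqref{k2} and \eqref{small}, each of the
three terms on the right is at most $C\delta N$ in modulus. By \eqref{coerc}
and \eqref{sector},
$$
N^2\le C\bigl(a[w,w]+|\zeta|\|w\|^2\bigr)
\le Cc(\varphi)\bigl|a[w,w]-\zeta\|w\|^2\bigr|\le Cc(\varphi)\delta N.
$$
Hence, $N\le Cc(\varphi)\delta$, which bounds the first two terms in
\eqref{main}. The other three are at most $C(N+\delta)$, by \eqref{small},
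\eqref{flux}, and the relation $u-u_0=w+\Lambda U$. Since $c(\varphi)\ge1$, the
theorem follows. \qed

\section{Homogenization of the operator $A_\eps$}\label{s4}

\subsection{Approximation in the operator norm in $L_2$}\label{sscale}

For a periodic function $F$, let $F^\eps(x)=F(x/\eps)$. The operator $A_\eps$ is
defined by the form $(g^\eps b(D)u,b(D)\eta)$ on $H^p(\R^d;\C^n)$. Let
$\Pi_\eps$ be the Fourier multiplier whose symbol is the indicator function of
$\eps^{-1}\wt\Omega$. We put
\begin{gather*}
u_\eps=(A_\eps-\zeta I)^{-1}f,\qquad u_0=(A^0-\zeta I)^{-1}f,\\
U_\eps=\Pi_\eps b(D)u_0,\qquad V_\eps=(I-\Pi_\eps)b(D)u_0,\qquad
w_\eps=u_\eps-u_0-\eps^p\Lambda^\eps U_\eps.
\end{gather*}
The unitary operator $(T_\eps v)(x)=\eps^{d/2}v(\eps x)$ satisfies
$DT_\eps=\eps T_\eps D$, $FT_\eps=T_\eps F^\eps$, and
$\Pi T_\eps=T_\eps\Pi_\eps$. Therefore, if the data $\zeta$, $f$ are replaced by
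$\eps^{2p}\zeta$, $\eps^{2p}T_\eps f$, then the functions $u$, $u_0$, $U$, $V$,
$w$ in \eqref{defs} become
$$
T_\eps u_\eps,\qquad T_\eps u_0,\qquad\eps^pT_\eps U_\eps,\qquad
\eps^pT_\eps V_\eps,\qquad T_\eps w_\eps,
$$
respectively. The number $\mu$ becomes $\eps\mu$, and $\varphi$ does not change.
We apply Theorem~\ref{thA} to these data and divide by $\eps^p$:
\begin{multline}\label{maineps}
\||D|^pw_\eps\|+\mu^p\|w_\eps\|+\mu^p\|u_\eps-u_0\|
+\|g^\eps b(D)u_\eps-\wt g^{\,\eps}U_\eps\|+\|V_\eps\|\\
\le Cc(\varphi)^2\eps\mu^{1-p}\|f\|,\qquad\mu=|\zeta|^{1/2p}.
\end{multline}
The bound for the third term is our first main result.

\begin{theorem}\label{thL2}
Let $\Gamma$, $g$, and $b(D)$ be as in \S\ref{s1}. For all
$\zeta=|\zeta|e^{i\varphi}\in\C\setminus[0,\infty)$ and $\eps>0$,
$$
\|(A_\eps-\zeta I)^{-1}-(A^0-\zeta I)^{-1}\|_{L_2(\R^d)\to L_2(\R^d)}
\le Cc(\varphi)^2\eps|\zeta|^{1/2p-1}.
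$$
Here $C$ is determined by $d$, $p$, $\alpha_0$, $\alpha_1$,
$\|g\|_{L_\infty}$, $\|g^{-1}\|_{L_\infty}$, $r_0$, and $r_1$.
\end{theorem}

\subsection{Approximation in the energy norm}

The \emph{corrector} is the operator
$$
K(\zeta;\eps)=\Lambda^\eps b(D)(A^0-\zeta I)^{-1}\Pi_\eps.
$$

\begin{theorem}\label{thHp}
Under the assumptions of Theorem~\ref{thL2}, for all $\eps>0$ we have
\begin{multline}\label{Hp}
\|(A_\eps-\zeta I)^{-1}-(A^0-\zeta I)^{-1}-\eps^pK(\zeta;\eps)\|_{L_2(\R^d)\to H^p(\R^d)}\\
\le Cc(\varphi)^2\eps|\zeta|^{1/2p}\bigl(|\zeta|^{-1}+|\zeta|^{-1/2}\bigr),
\end{multline}
\begin{multline}\label{fl}
\|g^\eps b(D)(A_\eps-\zeta I)^{-1}-\wt g^{\,\eps}b(D)(A^0-\zeta I)^{-1}\Pi_\eps\|_{L_2(\R^d)\to L_2(\R^d)}\\
\le Cc(\varphi)^2\eps|\zeta|^{1/2p-1/2}.
\end{multline}
The constant $C$ is determined by the same quantities as in Theorem~\ref{thL2}.
\end{theorem}

\begin{proof}
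Since $\Pi_\eps$ commutes with operators with constant coefficients, the
operators in \eqref{Hp} and \eqref{fl} take $f$ to $w_\eps$ and to
$g^\eps b(D)u_\eps-\wt g^{\,\eps}U_\eps$, respectively. Both estimates follow
from \eqref{maineps}, because
$\|w_\eps\|_{H^p}\le C(\|w_\eps\|+\||D|^pw_\eps\|)$.
\end{proof}

In formula (8.10) of the arXiv version of \cite{KuSu}, the factor in front of
$K$ is misprinted as $\eps^{2p}$. The intended factor is $\eps^p$, as in (0.8)
and (8.14) there.

\subsection{Special cases}

Let $\overline g=\M g$ and $\underline g=(\M g^{-1})^{-1}$. The next statement
recovers \cite[Propositions~8.4 and~8.5]{KuSu}.

\begin{proposition}
If $g^0=\overline g$, then \eqref{Hp} holds with $K(\zeta;\eps)=0$. If
$g^0=\underline g$, then \eqref{fl} holds with $g^0$ in place of
$\wt g^{\,\eps}$ and $I$ in place of $\Pi_\eps$.
\end{proposition}

\begin{proof}
We use the notation from the proof of Lemma~\ref{lcell}. If $g^0=\overline g$,
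then $z=0$ for every $y$, by \eqref{pyth}. So $\Lambda=0$. Next, \eqref{pyth}
and the relation $\M q=y$ give
$$
\M\bigl|g^{1/2}q-g^{-1/2}\underline g\,y\bigr|^2=\langle(g^0-\underline g)y,y\rangle.
$$
Thus, $g^0=\underline g$ implies that $\wt g=g^0$. Dropping $\Pi_\eps$ then adds
the term $-g^0V_\eps$, which is estimated in \eqref{maineps}.
\end{proof}

\subsection{Removal of the smoothing operator}

Following \cite[Condition~7.9]{KuSu}, we make an additional assumption.

\begin{condition}\label{cond}
The matrix $\Lambda$ is bounded, and multiplication by $\Lambda$ is a continuous
operator from $H^p(\R^d;\C^m)$ to $H^p(\R^d;\C^n)$.
\end{condition}

Let $L$ be the larger of $\|\Lambda\|_{L_\infty}$ and the norm of this operator.
Sufficient conditions for Condition~\ref{cond} are listed in
\cite[Proposition~7.10]{KuSu}; we do not use them.

\begin{theorem}\label{thnoPi}
Suppose that Condition~\ref{cond} is satisfied and $0<\eps\le1$. Then
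\eqref{Hp} and \eqref{fl} remain true with $\Pi_\eps$ replaced by $I$ (also in
the corrector), provided that $C(1+L)c(\varphi)\eps^p$ is added to their
right-hand sides.
\end{theorem}

\begin{proof}
We must estimate $\|\eps^p\Lambda^\eps V_\eps\|_{H^p}$ and
$\|\wt g^{\,\eps}V_\eps\|$. By interpolation between $L_2$ and $H^p$ (see
\cite[Chapter~1]{LM}), multiplication by $\Lambda$ has norm at most $L$ in $H^j$
for $0\le j\le p$. For $v\in C_0^\infty(\R^d;\C^m)$ and $|\alpha|=p$, the
Leibniz rule gives
$$
(D^\alpha\Lambda)v=\sum_{\beta\le\alpha}(-1)^{|\beta|}\binom\alpha\beta
D^{\alpha-\beta}(\Lambda D^\beta v).
$$
Hence, $\|(D^\alpha\Lambda)v\|\le CL\|v\|_{H^p}$ and
$\|\wt gv\|\le C(1+L)\|v\|_{H^p}$. By density and the Fatou lemma, this is true
for all $v\in H^p$.

Let $V=\eps^pT_\eps V_\eps$. This is the function $V$ of \eqref{defs} for the
rescaled data of Subsection~\ref{sscale}. By \eqref{zone} and \eqref{u0} with
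$j=2p$, we have $\|V\|_{H^p}\le Cc(\varphi)\eps^{2p}\|f\|$. Since
$\|T_\eps^{-1}\|_{H^p\to H^p}\le\eps^{-p}$ for $\eps\le1$, we conclude that
$$
\|\eps^p\Lambda^\eps V_\eps\|_{H^p}+\|\wt g^{\,\eps}V_\eps\|
\le\eps^{-p}\bigl(\|\Lambda V\|_{H^p}+\|\wt gV\|\bigr)
\le C(1+L)c(\varphi)\eps^p\|f\|.\qedhere
$$
\end{proof}

\end{document}
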